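\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\hypersetup{hidelinks=true}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Retractional bases in nets]{A short construction of retractional bases in nets of $\mathcal{L}_\infty$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of H\'ajek and Medina that every net $N$ in a separable infinite dimensional $\mathcal{L}_\infty$-space $X$ has a retractional basis, so that the Lipschitz free space $\mathcal{F}(N)$ has a Schauder basis. The argument uses only the existence of a Schauder basis in $X$. In particular, it also applies to nets in $\ell_p$ and $L_p[0,1]$ for $1\le p<\infty$.
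\end{abstract}

\maketitle

\section{Introduction}

The background for this note is Kalton's work \cite{Kal12} on the Bounded Approximation Property (BAP) of the Lipschitz free space $\mathcal{F}(N)$ over a net $N$ in a separable Banach space $X$. He showed, among other things, that $\mathcal{F}(N)$ has the BAP if $X$ does. His question whether free spaces over uniformly discrete metric spaces always have the BAP is answered negatively in the recent preprint \cite{Ope26}.

In several cases $\mathcal{F}(N)$ is known to have even a Schauder basis, induced by retractions of $N$. H\'ajek and Novotn\'y \cite{HN17} obtained such bases for nets in $c_0$. H\'ajek and Medina \cite{HM21b} treated finite dimensional spaces, spaces with a $c_0$-like finite dimensional decomposition, and spaces with a Schauder basis that contain $c_0$. In \cite{HM22} they added all separable infinite dimensional $\mathcal{L}_\infty$-spaces, some of which do not contain $c_0$ \cite{BD80}. In infinite dimensions these proofs build the retractions on a set which is both separated and coarsely dense, and this requires a quantization. It is provided by \cite{DOS+08} for spaces containing $c_0$, and in \cite{HM22} it is constructed from the Bourgain--Delbaen representation of \cite{AGM16}.

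We show that the separation, and with it the quantization, can be dropped. We work on a grid whose mesh in the $i$-th coordinate is $2^{-i}$. This grid is not separated, but it is $1$-dense for any normalized basis, and it carries obvious commuting retractions which are Lipschitz up to an additive constant. A back-and-forth argument matches the grid bijectively with the given net, moving points by a bounded amount. On the net, which is separated, all additive constants are absorbed into the Lipschitz constant. This proves the theorem of \cite{HM22}, and in fact its analogue for every infinite dimensional space with a Schauder basis. To the best of our knowledge the latter is new even for $\ell_2$.

Both devices have predecessors. Retractions of grids appear in \cite{HN17} and \cite{HM21b}. The idea of cutting off the expansion of a vector when a weighted $\ell_1$-sum of its coordinates reaches a given level comes from the retractions onto diamond-shaped compact sets in \cite{HM21a}. The matching is a variant of the argument of Lindenstrauss, Matou\v{s}kov\'a and Preiss \cite{LMP00} that any two nets in an infinite dimensional Banach space are Lipschitz equivalent; a related perturbation is used in Step 6 of \cite{HM22}. Our contribution is to combine them on a non-separated grid. Both are proved below in the form we need.

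We now fix the terminology. All Banach spaces are real. For $a,b>0$, a subset $N$ of a Banach space $X$ is \emph{$a$-separated} if its distinct points are at distance at least $a$, and \emph{$b$-dense} if each point of $X$ is at distance at most $b$ from some point of $N$. A set with both properties is an \emph{$(a,b)$-net}, or simply a \emph{net}. Nets in separable spaces are countable.

\begin{definition}
Let $M$ be a countably infinite metric space and $K\ge1$. A \emph{$K$-retractional basis} of $M$ consists of an enumeration $(g_n)_{n\in\N}$ of $M$ without repetitions and $K$-Lipschitz retractions $\varphi_n$ of $M$ onto $\{g_1,\dots,g_n\}$ such that $\varphi_k\circ\varphi_n=\varphi_{\min(k,n)}$ for all $k,n\in\N$. We omit $K$ when its value does not matter.
\end{definition}

Linearizing the retractions gives the following result, which we need only for the final corollary.

\begin{theorem}[{\cite[Theorem 13]{HN17}}]\label{linearization}
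If $M$ has a $K$-retractional basis, then $\mathcal{F}(M)$ has a Schauder basis with basis constant at most $K$.
\end{theorem}

We refer to \cite{GK03} for the definition and basic theory of Lipschitz free spaces.

\section{Nets in $\mathcal{L}_\infty$-spaces}

Recall that $X$ is an \emph{$\mathcal{L}_\infty$-space} if, for some $\lambda\ge1$, each finite dimensional subspace of $X$ lies in a finite dimensional subspace $E\subset X$ which is $\lambda$-isomorphic to $\ell_\infty^{\dim E}$. All we use about these spaces is a classical theorem of Johnson, Rosenthal and Zippin.

\begin{theorem}[\cite{JRZ71}]\label{JRZ}
Every separable infinite dimensional $\mathcal{L}_\infty$-space has a Schauder basis.
\end{theorem}

From now on, $X$ is any infinite dimensional Banach space with a Schauder basis $(e_i)_{i\in\N}$. We write $x=\sum_i x_ie_i$ and $P_mx=\sum_{i\le m}x_ie_i$, with $P_0=0$. An equivalent renorming changes neither the class of nets nor the existence of a retractional basis. So we may pass to the norm $\sup_{0\le k<m}\|P_mx-P_kx\|$, normalize the basis, and assume that
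\begin{equation}\label{norm}
\|e_i\|=1,\qquad |x_i|\le\|x\|,\qquad \|P_ix\|\le\|x\|\qquad(x\in X,\ i\in\N).
\end{equation}

The proof has three steps. In the first we define the grid and its retractions, in the second we estimate them, and in the third we carry them over to a net.

\subsection{Step 1}

Consider the countable set
$$G=\Big\{\sum_{i=1}^m 2^{-i}k_ie_i\;:\;m\in\N,\ k_1,\dots,k_m\in\Z\Big\}.$$
It is $1$-dense in $X$. Indeed, given $z\in X$, choose $m$ with $\|z-P_mz\|\le1/2$ and round each $z_i$, $i\le m$, to a nearest multiple of $2^{-i}$. The rounding moves $P_mz$ by at most $\sum_i2^{-i-1}=1/2$.

The \emph{height} of $x=\sum_i2^{-i}k_ie_i\in G$ is
$$h(x)=\sum_i4^i|x_i|=\sum_i2^i|k_i|.$$
By the last expression, only finitely many points of $G$ have height below any given number. Hence we can enumerate $G$ without repetitions as $(g_n)_{n\in\N}$ so that $h(g_n)$ is nondecreasing. Then $g_1=0$. Put $G_n=\{g_1,\dots,g_n\}$.

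Let $p:G\to G$ move the last nonzero coordinate one step towards zero. That is, $p(0)=0$ and
$$p(x)=x-\sgn(x_m)\,2^{-m}e_m,\qquad\text{where } m=\max\{i: x_i\ne0\}.$$
The orbit $x,p(x),p^2(x),\dots$ of any $x\in G$ reaches $0$, so we may define
$$\varphi_n(x)=\text{the first point of the orbit of $x$ which belongs to }G_n.$$
This is a retraction of $G$ onto $G_n$. If $k\le n$, then $G_k\subset G_n$, and so an orbit cannot enter $G_k$ before it enters $G_n$. Therefore
\begin{equation}\label{commute}
\varphi_k\circ\varphi_n=\varphi_n\circ\varphi_k=\varphi_k\qquad(k\le n).
\end{equation}

\begin{lemma}\label{shape}
Let $n\in\N$, $x\in G$ and $u=\varphi_n(x)$.
\begin{enumerate}
\item Each $u_i$ lies in the closed interval with endpoints $0$ and $x_i$.
\item If $u\ne x$ and $m$ is the least index with $u_m\ne x_m$, then $u=P_mu$, and $h(v)\le h(u)+2^m$ for every $v\in G_n$.
\end{enumerate}
\end{lemma}

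\begin{proof}
Along an orbit the coordinates move towards zero and never cross it, which gives (1). For (2), let $w\notin G_n$ be the point preceding $u$ in the orbit of $x$, and let $l$ be the last index with $w_l\ne0$. The map $p$ changes a coordinate only when all the later ones vanish, so $u_i=w_i=x_i$ for $i<l$. Also $|u_l|<|w_l|\le|x_l|$. Thus $l=m$, and consequently $u=P_mu$ and $h(w)=h(u)+2^m$. Finally, $w$ comes after every $v\in G_n$ in the enumeration, so $h(v)\le h(w)$.
\end{proof}

\subsection{Step 2}

The weights $4^i$ were chosen so that each of them exceeds the sum of the previous ones. This is what gives the next estimate.

\begin{prop}\label{estimate}
For all $n\in\N$ and $x,y\in G$,
$$\|\varphi_n(x)-\varphi_n(y)\|\le4\|x-y\|+1.$$
\end{prop}

\begin{proof}
Put $u=\varphi_n(x)$, $v=\varphi_n(y)$ and $\delta=\|x-y\|$. By \eqref{norm}, $|x_i-y_i|\le\delta$ for all $i$. If $u=x$ and $v=y$ there is nothing to prove. Otherwise, let $m$ be the least index such that $u_m\ne x_m$ or $v_m\ne y_m$. Exchanging $x$ and $y$ if necessary, we may assume that
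\begin{equation}\label{wlog}
u_m\ne x_m\qquad\text{and}\qquad|u_m|\le|v_m|+\delta.
\end{equation}
Indeed, if both $m$-th coordinates have changed, we name the points so that $|u_m|\le|v_m|$. If only one has changed, we name them so that $v_m=y_m$, and then $|u_m|\le|x_m|\le|v_m|+\delta$.

By Lemma \ref{shape}(2), $u=P_mu$ and $h(v)\le h(u)+2^m$. As $u_i=x_i$ and $v_i=y_i$ for $i<m$, this inequality yields
$$\sum_{i\ge m}4^i|v_i|\le4^m|u_m|+\sum_{i<m}4^i\big(|x_i|-|y_i|\big)+2^m\le4^m\big(|u_m|+\delta+1\big).$$
Dividing by $4^m$, we get
\begin{equation}\label{tail}
\sum_{i>m}|v_i|\le|u_m|-|v_m|+\delta+1.
\end{equation}
For the $m$-th coordinate we claim that
\begin{equation}\label{middle}
|u_m-v_m|+|u_m|-|v_m|\le2\delta.
\end{equation}
If $u_mv_m\ge0$, the left-hand side equals $2\max\{|u_m|-|v_m|,0\}$, and \eqref{wlog} applies. If $u_mv_m<0$, it equals $2|u_m|$. In this case $x_m$ and $y_m$ have opposite signs by Lemma \ref{shape}(1), so $|u_m|\le|x_m|\le|x_m-y_m|\le\delta$. This proves the claim.

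Adding \eqref{tail} and \eqref{middle}, and using \eqref{norm}, we conclude that
\[\|u-v\|\le\|P_{m-1}(x-y)\|+|u_m-v_m|+\sum_{i>m}|v_i|\le\delta+(3\delta+1).\qedhere\]
\end{proof}

\subsection{Step 3}

It remains to pass from $G$ to a net. Note that the next lemma does not require either set to be separated.

\begin{lemma}\label{matching}
If $A$ and $B$ are countable $1$-dense subsets of $X$, then there is a bijection $F:A\to B$ with $\|F(x)-x\|\le4$ for all $x\in A$.
\end{lemma}

\begin{proof}
Let $z\in X$. By \eqref{norm}, the points $z+3e_i$, $i\in\N$, are at mutual distances at least $3$. Choosing a point of $A$ within distance $1$ of each of them, we obtain infinitely many distinct points of $A$ within distance $4$ of $z$. The same holds for $B$.

Now enumerate $A$ and $B$, and form pairs inductively. At odd stages, take the first unpaired point of $A$ and pair it with an unpaired point of $B$ at distance at most $4$. At even stages, do the same with the roles of $A$ and $B$ exchanged. This is always possible, since only finitely many points have been used before each stage. Every point is eventually paired, and the pairs form the graph of $F$.
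\end{proof}

\begin{theorem}\label{general}
Every net in an infinite dimensional Banach space with a Schauder basis has a retractional basis.
\end{theorem}

\begin{proof}
Assume \eqref{norm} and let $N$ be a net of $X$. After a dilation we may suppose that $N$ is an $(a,1)$-net for some $a>0$. Let $F:G\to N$ be the bijection given by Lemma \ref{matching}, and put
$$\psi_n=F\circ\varphi_n\circ F^{-1}:N\to N.$$
The sequence $(F(g_n))_{n\in\N}$ enumerates $N$ without repetitions, $\psi_n$ is a retraction onto its first $n$ terms, and $\psi_k\circ\psi_n=\psi_{\min(k,n)}$ by \eqref{commute}. Both $F$ and $F^{-1}$ change distances by at most $8$. Hence, for distinct $x,y\in N$, Proposition \ref{estimate} and the inequality $\|x-y\|\ge a$ give
$$\|\psi_n(x)-\psi_n(y)\|\le4\big(\|x-y\|+8\big)+1+8\le\Big(4+\frac{41}{a}\Big)\|x-y\|.$$
So $(\psi_n)_{n\in\N}$ is a $(4+41/a)$-retractional basis of $N$.
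\end{proof}

Together with Theorem \ref{JRZ}, this proves the theorem of H\'ajek and Medina \cite{HM22}.

\begin{theorem}[Main Theorem]
Let $X$ be a separable infinite dimensional $\mathcal{L}_\infty$-space. Then every net of $X$ has a retractional basis.
\end{theorem}

Theorem \ref{linearization} now gives the consequence for free spaces.

\begin{corollary}
Let $X$ be a separable infinite dimensional $\mathcal{L}_\infty$-space or, more generally, an infinite dimensional Banach space with a Schauder basis. Then $\mathcal{F}(N)$ has a Schauder basis for every net $N$ of $X$.
\end{corollary}

\begin{remark}
Theorem \ref{JRZ} is no stronger than the linear theory used in \cite{HM22}. The Bourgain--Delbaen representation \cite[Theorem 3.6]{AGM16} provides a finite dimensional decomposition whose blocks are uniformly isomorphic to spaces $\ell_\infty^{d}$, and listing the unit vector bases of the blocks one after another gives a Schauder basis.
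\end{remark}

\end{document}
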